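# Stationary Atom-Molecule Superradiance and Entanglement in a Lossy Two-Mode Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity-enhanced photoassociation of a Bose condensate has been predicted to give a superradiant phase whose photon number grows as the cube of the atom number $N$. That prediction rests on energy minimization, and any photon loss makes the light transient. We show that a second cavity mode, which drives dissociation, produces a true steady state, and we analyze this state from the full quantum master equation at arbitrary cavity linewidth. As $N\to\infty$, every steady state undergoes a continuous $U(1)$-breaking transition. For molecules of $p$ atoms the photon number scales as $N^{p+1}$, with a prefactor that can approach an upper bound valid for any repumping scheme. For dimers this bound is $2g^2N^3/27\kappa^2$, where $g$ is the coupling and $\kappa$ the field decay rate. We also derive the linewidth of the Goldstone mode and the limiting value of a witness that certifies photon-matter entanglement in the mixed steady state. On resonance, two-sided bounds establish the scaling law at any fixed coupling.

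*Introduction.*—Quantum gases in optical cavities order themselves by scattering light collectively, as observed with both bosons [1] and fermions [2]. A cavity can also drive a chemical reaction by stimulating the conversion of atom pairs into molecules [3,4]. Chen *et al.* [5] combined these effects. From Gross-Pitaevskii simulations and diagonalization of the lossless model, they predicted a molecular square lattice with broken $U(1)$ symmetry, a photon number $N_s\propto N^3$, and photon-matter entanglement. Related work has addressed ground states of cavity-coupled polar molecules [6].

However, the light is observed because it leaks out, and leakage is known to destroy the $U(1)$ superradiant phase of the Tavis-Cummings model [7]. For two-level atoms, Moodie, Ballantine and Keeling [8] showed in mean-field theory that two Raman channels [9] feeding separate modes can sustain such a phase. We borrow their arrangement. Its quantum theory is delicate: after the cavity is eliminated, second-order theory misses the transition, and fourth-order theory leaves a spurious gap in the phase mode [10]. Mean-field theory is exact at finite times for open Dicke models [11]. This does not identify the steady state, because unstable fixed points also solve the mean-field equations.

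In this work, we keep both cavity modes quantized and prove that the atom-molecule steady state selects the superradiant solution. The stationary state then has the cubic law, the symmetry breaking and photon-matter entanglement, each described by a closed formula. The main obstacle has no counterpart for spins: the fully molecular state is linearly neutral, so linear stability analysis cannot exclude it. Complete derivations are given in the supplementary materials.

*Model.*—We use the single-recoil description of Ref. [5], with one atomic mode $\hat b$ and one molecular mode $\hat m$ whose density forms the square lattice. A molecule contains $p\ge2$ atoms, and Ref. [5] has $p=2$. Let $\hat n_b=\hat b^\dagger\hat b$ and $\hat n=\hat m^\dagger\hat m$, with $\hat n_b+p\hat n=N$ fixed, and define

$$\hat R=\hat b^{\dagger p}\hat m,\qquad \hat C=[\hat R,\hat R^\dagger].$$

The first pump creates a molecule together with a photon in mode $\hat a_1$. We add a second pump that breaks a molecule and emits into a mode $\hat a_2$ with the same spatial profile. With $\hbar=1$ and $\hat n_j=\hat a_j^\dagger\hat a_j$,

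$$\hat H=\Delta(\hat n_1+\hat n_2)+\delta\hat n+g(\hat a_1\hat R+\hat a_2\hat R^\dagger+{\rm H.c.}),\tag{1}$$

$$\dot\rho=\mathcal L\rho=-i[\hat H,\rho]+\kappa\sum_j\big(2\hat a_j\rho\hat a_j^\dagger-\{\hat n_j,\rho\}\big).\tag{2}$$

Removing mode 2 gives Eq. (3) of Ref. [5], with $g=\tilde\Omega/2\sqrt N$, $\Delta=\tilde\Delta_c$ and $\delta=\delta'$. The $U(1)$ generator is $\hat Q=\hat n-\hat n_1+\hat n_2$. The two cavity detunings can always be made equal by passing to a frame rotating with $\hat Q$.

Since $\hat Q$ commutes with $\hat H$,

$$\frac{d}{dt}\langle\hat Q\rangle=2\kappa\langle\hat n_1-\hat n_2\rangle .\tag{3}$$

Without mode 2, every steady state is therefore dark, and a sample that starts as atoms in an empty cavity emits on average at most $N/p$ photons. Traps, elastic collisions and higher momentum modes conserve $\hat Q$, so they do not change this conclusion. With both modes, Eq. (3) gives $\langle\hat n_1\rangle=\langle\hat n_2\rangle\equiv N_s$ in a steady state.

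There is also a ceiling on the brightness. Put $w(x)=x(1-px)^p$. Whatever additional process recycles the molecules within the two matter modes, a steady state obeys

$$\langle\hat n_1\rangle\le\frac{g^2\|\hat R\|_\infty^2}{\kappa^2}\simeq\frac{p^{p-1}}{(p+1)^{p+1}}\,\frac{g^2N^{p+1}}{\kappa^2},\tag{4}$$

where $\|\cdot\|_\infty$ is the operator norm and the numerical factor is the maximum of $w$.

*Steady state structures.*—Fix $\kappa,\Delta,\delta>0$ and $\lambda=gN^{p/2}>0$, and let $N\to\infty$. Define

$$D^2=\Delta^2+\kappa^2,\qquad \chi=2\Delta\lambda^2/D^2 .$$

For dimers, $\chi$ is the collective strength of the cavity-mediated three-body interaction. Steady states exist for each $N$, and the following statements hold for every choice of them.

(i) For $\chi<\delta$, both $N_s$ and $\langle\hat n\rangle$ stay bounded. At $\chi=\delta$ they are $o(N)$.

(ii) For $\chi>\delta$, the fraction $\hat n/N$ converges in probability to the unique solution $x_*\in(0,1/p)$ of $w'(x_*)=\delta/\chi$, and

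$$N_s=\big[w(x_*)+o(1)\big]\frac{g^2N^{p+1}}{\Delta^2+\kappa^2}.\tag{5}$$

(iii) For $\chi>\delta$ and times $0\le t=O(N)$,

$$\frac{|\langle\hat a_j^\dagger(t)\hat a_j(0)\rangle|}{N_s}=e^{-\Gamma t}+o(1),\qquad \Gamma=\frac{(\Delta^2+\kappa^2)^2}{32\,\kappa\Delta^2N_s}.\tag{6}$$

The value $x_*$ minimizes $\delta x-\chi w(x)$. For $p=2$ this is the effective potential of Ref. [5], with $\lambda^2/\Delta$ replaced by $\chi$. When $\kappa\ll\Delta$, the second mode lowers the threshold coupling by $\sqrt2$. The diverging coherence time in Eq. (6) expresses the spontaneous breaking of $U(1)$, and $\Gamma$ is the residual damping of the Goldstone mode.

The superradiant state needs no fine tuning. Give each mode its own $\lambda$, $\Delta$ and $\kappa$, within $\eta$ of the common values. Add collisional and dispersive shifts, written as $N^{-1}$ times a quadratic form in the occupation numbers with coefficients at most $\eta$. For $\chi\ne\delta$, all limit points of $\langle\hat n_j\rangle/N$ and $\langle\hat n\rangle/N$ then approach the values above as $\eta\to0$.

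*Cubic law and its optimal prefactor.*—For dimers the critical atom number is $N_c=(D/g)\sqrt{\delta/2\Delta}$. With $S=\sqrt{1+3N_c^2/N^2}$, one finds $x_*=(2-S)/6$ and

$$N_s\simeq\frac{2g^2N^3}{27(\Delta^2+\kappa^2)}\Big[1-\tfrac14(S-1)^2(S+2)\Big].\tag{7}$$

This becomes exact as $N_c\to\infty$ at fixed $N/N_c>1$. The bracket exceeds $0.98$ for $N\ge3N_c$. In that range $N_s$ grows as $N^3$ and $\Gamma$ falls as $N^{-3}$.

For any $p$, $x_*$ tends to the maximum of $w$ as $\chi/\delta\to\infty$. Taking also $\Delta/\kappa\to0$, Eq. (5) reaches the ceiling in Eq. (4). The exponent and the prefactor are thus both optimal.

The power law also holds outside this scaling limit. For $\Delta=\delta=0$, exactly balanced modes, and any $N$, $g$ and $\kappa$, there is a steady state with

$$\frac{g^2\tau}{28\kappa^2}-\frac14\le N_s\le\frac{g^2\tau}{\kappa^2},\qquad \tau\simeq\frac{N^{p+1}}{p(p+1)(p+2)},\tag{8}$$

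where $\tau$ is the normalized trace of $\hat R^\dagger\hat R$. Here the growth with $N$ never saturates at fixed $g$.

*Photon-matter entanglement.*—The Rényi entropy used in Ref. [5] does not measure entanglement in a mixed state. We use a witness of the Hillery-Zubairy type [12]. Let $h=-ig/(\kappa+i\Delta)$, $\hat d_1=\hat a_1-h\hat R^\dagger$ and $\hat d_2=\hat a_2-h\hat R$, and set

$$\hat{\mathcal W}=\hat d_1^\dagger\hat d_1+\hat d_2^\dagger\hat d_2-|h|^2\hat C .$$

Transposing the matter in the Fock basis turns $\hat d_1^\dagger\hat d_1-|h|^2\hat C$ into the nonnegative operator $(\hat a_1-h\hat R)^\dagger(\hat a_1-h\hat R)$. Since also $\hat d_2^\dagger\hat d_2\ge0$, a negative $\langle\hat{\mathcal W}\rangle$ implies that mode 1 and the matter have a nonpositive partial transpose and are entangled [13]. For $\chi\neq\delta$ we obtain

$$\lim_{N\to\infty}\langle\hat{\mathcal W}\rangle=\frac{2\delta\chi_0+\nu^2}{8\Delta^2}-\frac{\chi_0}{2\Delta},\qquad\chi_0=\min(\chi,\delta),\tag{9}$$

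with $\nu=0$ below threshold and $\nu^2=-2\chi^2w(x_*)w''(x_*)$ above it.

The linewidth enters only through $\chi$. For $\delta<2\Delta$ the witness is negative throughout the normal phase, and its limit has a cusp-shaped minimum at the transition. This resembles the entanglement peak found in the linearized open Dicke model [14]. For dimers above threshold, $\nu^2=\frac43\delta^2[(S-1)^{-2}-1]$, and entanglement is certified whenever

$$\frac\Delta\delta>\frac16+\frac1{3(S-1)^2}.\tag{10}$$

For example, $\Delta\ge15\delta$ suffices up to $N=3N_c$, where the cubic law has already set in.

*Conclusion.*—A reverse Raman channel makes atom-molecule superradiance stationary, with an asymptotically optimal photon number, a narrow Goldstone line and entanglement that survives cavity loss. Our results concern Eqs. (1) and (2), which omit higher recoil orders, spontaneous emission and inelastic collisions. Apart from Eqs. (3), (4) and (8), they are large-$N$ limits, and we have not estimated the finite-size corrections.

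---

# Supplementary materials

Below, $M$ and $c$ are positive constants independent of $N$ that may change from line to line. The symbol $O(N^{-\infty})$ denotes decay faster than every power.

## I. The atom-molecule master equation

With $\hat A=\hat a_2+\hat a_1^\dagger$, which commutes with $\hat A^\dagger$, the Heisenberg equations are

$$\mathcal L^\dagger\hat a_1=-(\kappa+i\Delta)\hat a_1-ig\hat R^\dagger,\quad \mathcal L^\dagger\hat a_2=-(\kappa+i\Delta)\hat a_2-ig\hat R,\quad \mathcal L^\dagger\hat R=-i\delta\hat R-ig\hat C\hat A.\tag{S1}$$

Products obey

$$\mathcal L^\dagger(X^\dagger Y)=(\mathcal L^\dagger X)^\dagger Y+X^\dagger\mathcal L^\dagger Y+2\kappa\sum_j[\hat a_j,X]^\dagger[\hat a_j,Y].\tag{S2}$$

**Moments.** For $m_l=\langle\hat a_j^{\dagger l}\hat a_j^l\rangle$, the Cauchy-Schwarz inequality gives

$$\dot m_l\le-2l\kappa m_l+2lg\|\hat R\|_\infty\sqrt{m_lm_{l-1}} .$$

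Only the loss and the coupling of mode $j$ enter here. By induction, $\limsup_{t\to\infty}m_l\le(g\|\hat R\|_\infty/\kappa)^{2l}$ for any initial state with bounded photon number. Time averages therefore have limit points, which are steady states.

Every steady state is a trace-norm limit of such initial states, and the evolution contracts the trace norm. By lower semicontinuity, it obeys the same moment bounds. The case $l=1$ is Eq. (4), and summing over $l$ gives $\langle2^{\hat n_j}\rangle\le e^{MN}$. In particular, $\langle\mathcal L^\dagger X\rangle=0$ for all polynomials $X$.

**Phase space.** Write $z=(\alpha_1,\alpha_2,\beta_b,\beta_m)\in\mathbb C^4$. Define the anti-Wick operator of a function $F$ and the Husimi probability measure $\mu_N$ of the steady state by

$$F^{\rm AW}=(N/\pi)^4\!\int\! F(z)\,|\sqrt Nz\rangle\langle\sqrt Nz|\,d^8z,\qquad\langle F^{\rm AW}\rangle=\int F\,d\mu_N .$$

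Ladder operators act on coherent-state projectors as first-order differential operators. For smooth $F$ of compact support, integration by parts gives the exact identities

$$\mathcal L^\dagger F^{\rm AW}=(\mathcal XF+N^{-1}\mathcal B_NF)^{\rm AW},\qquad\int(\mathcal XF+N^{-1}\mathcal B_NF)\,d\mu_N=0.\tag{S3}$$

Here $\mathcal X$ is the mean-field vector field. The remainder $\mathcal B_N=\mathcal B+O(1/N)$ is a differential operator of fixed order with polynomial coefficients, and it annihilates constants.

The mean-field flow conserves $\mathcal N=|\beta_b|^2+p|\beta_m|^2$. Introduce

$$A=\alpha_2+\bar\alpha_1,\qquad V=-(\kappa+i\Delta)\alpha_2-(\kappa-i\Delta)\bar\alpha_1,$$

$$R=\bar\beta_b^{\,p}\beta_m,\qquad x=|\beta_m|^2,\qquad C=|\beta_b|^{2p}-p^2|\beta_b|^{2p-2}x .$$

The flow reads

$$\dot A=V,\quad\dot V=-2\kappa V-D^2A-2\lambda\Delta R,\quad\dot R=-i\delta R-i\lambda CA,\quad\dot x=2\lambda\,{\rm Im}(A\bar R).\tag{S4}$$

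On $\mathcal N=1$ we have $|R|^2=w(x)$ and $C=w'(x)$. Direct differentiation shows that

$$U=\frac{|V|^2+D^2|A|^2}{2\Delta}+2\lambda\,{\rm Re}(\bar AR)+\delta x\quad\text{obeys}\quad\dot U=-\frac{2\kappa}\Delta|V|^2.\tag{S5}$$

If $V$ vanishes on a time interval, then $A$ and $R=-D^2A/2\lambda\Delta$ are constant, so $R(\delta-\chi C)=0$. Now

$$w'(x)=(1-px)^{p-1}[1-p(p+1)x]$$

decreases strictly from 1 to 0 on $[0,1/p(p+1)]$ and is nonpositive on the rest of $[0,1/p]$. Hence the set $\mathcal E$ of such points on $\mathcal N=1$ has at most three components, on each of which $U$ is constant:

- the atomic state $\mathcal E_0$, with $x=0$ and no light;
- the molecular state $\mathcal E_1$, with $x=1/p$ and no light;
- for $\chi>\delta$ only, the superradiant set $\mathcal E_*$, with $x=x_*$ and $|\alpha_j|^2=\lambda^2w(x_*)/D^2$.

## II. Localization of the steady state

We show that *the complement of any fixed neighborhood of $\mathcal E$ has Husimi weight $O(N^{-\infty})$, even when weighted by a polynomial.* For classical diffusions, concentration of this kind belongs to Freidlin-Wentzell theory [15]. Here $\mathcal B_N$ is not a diffusion generator, and we use only the positivity of $\mu_N$.

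In a Fock state, the variables $N|z_k|^2$ are independent and Gamma distributed, with means one larger than the occupations. Thus, on bounded regions defined by the moduli $|z_k|$, Husimi weights and occupation probabilities bound each other up to a slight enlargement of the region and exponentially small errors. It also follows that $\mathcal N$ is exponentially concentrated at 1, with $\int(\mathcal N-1)^2d\mu_N=O(1/N)$. The bound on $\langle2^{\hat n_j}\rangle$ makes the weight of sufficiently large $|\alpha_j|$ exponentially small. By compactness, it suffices to treat a neighborhood of one point $z_0\notin\mathcal E$ with $\mathcal N(z_0)=1$.

Let $U_1$ be the average of $U$ along the flow over $0\le t\le1$. By Eq. (S5), $\mathcal XU_1<0$ on $\{\mathcal N=1\}\setminus\mathcal E$. Moreover, $U_1\to\infty$ for large fields at bounded $\mathcal N$. Adding a small bump near $z_0$ preserves both properties and lets us assume that $U_1(z_0)$ differs from the values of $U_1$ on $\mathcal E$.

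Choose a closed interval $I$ around $U_1(z_0)$ that avoids those values. By compactness, for some $\epsilon_0>0$,

$$\mathcal XU_1\le-c\quad\text{on}\quad\{U_1\in I,\ |\mathcal N-1|\le2\epsilon_0\}.\tag{S6}$$

Take intervals $I'\subset I''\subset I$, with $I'$ in the interior of $I''$. Let $\Phi$ be smooth and nondecreasing, with $\Phi'\ge1$ on $I'$, $\Phi'$ supported inside $I''$, and $\Phi=0$ above $I''$. Let $\theta(\mathcal N)\ge0$ be a smooth cutoff equal to 1 for $|\mathcal N-1|\le\epsilon_0$ and to 0 beyond $2\epsilon_0$.

The function $F=\theta\,\Phi(U_1)$ has compact support and $\mathcal XF=\theta\,\Phi'\mathcal XU_1$. The remainder $\mathcal B_NF$ is bounded and vanishes wherever $F$ is locally constant. Equation (S3) gives

$$\mu_N(U_1\in I')\le MN^{-1}\mu_N(U_1\in I'')+Me^{-cN}.$$

Iterating through $l$ nested intervals gives $O(N^{-l})$ for every $l$, as claimed.

## III. Exclusion of the molecular and atomic states

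Let $\Pi$ project on $\hat\Lambda\le\epsilon N$, where $\epsilon$ is small and fixed. We take $\hat\Lambda=\hat n_b+\hat n_1+\hat n_2$ for $\mathcal E_1$ and $\hat\Lambda=\hat n+\hat n_1+\hat n_2$ for $\mathcal E_0$.

Let $X$ be a polynomial whose coefficients are bounded by powers of $N$. Then $\mathcal L^\dagger(\Pi X\Pi)-\Pi(\mathcal L^\dagger X)\Pi$ has polynomially bounded norm and is supported within a bounded distance of $\hat\Lambda=\epsilon N$. By Sec. II, that shell has probability $O(N^{-\infty})$.

Suppose that ${\rm Tr}\,\Pi\rho\ge N^{-l}$ for some $l$ along a subsequence. The normalized state proportional to $\Pi\rho\Pi$ then satisfies

$$\langle\mathcal L^\dagger X\rangle_\Pi=O(N^{-\infty}).\tag{S7}$$

In this section $\|X\|^2=\langle X^\dagger X\rangle_\Pi$, and $N$ is large for the chosen $\epsilon$.

**Molecular state.** We have

$$\hat R^\dagger\hat R=\hat n(\hat n_b+1)\cdots(\hat n_b+p),\qquad\hat R\hat R^\dagger=(\hat n+1)\hat n_b\cdots(\hat n_b-p+1).$$

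On the range of $\Pi$, these give $-MN(\hat n_b+1)^{p-1}\le\hat C\le0$ and $\hat R^\dagger\hat R\ge cN(\hat n_b+1)^p$. Since $g^2=\lambda^2N^{-p}$,

$$g^2|\hat C|\le M\epsilon,\quad g^2\|\hat C\|\le MN^{-1/2}g\|\hat R\|,\quad\|\hat R^\dagger\|\le\|\hat R\|,\quad g^2\|\hat R\|^2\ge cN^{1-p}.\tag{S8}$$

Define $\hat e_1=\hat a_1-h_1\hat R^\dagger$ and $\hat e_2=\hat a_2-h_2\hat R$, where

$$h_1=\frac{-ig}{\kappa+i(\Delta+\delta)},\qquad h_2=\frac{-ig}{\kappa+i(\Delta-\delta)}.$$

Equation (S1) becomes

$$\mathcal L^\dagger\hat e_1=-(\kappa+i\Delta)\hat e_1-ih_1g\hat C\hat A^\dagger,\qquad\mathcal L^\dagger\hat e_2=-(\kappa+i\Delta)\hat e_2+ih_2g\hat C\hat A .$$

Apply Eq. (S7) to $\hat e_j^\dagger\hat e_j$, for which the last term of Eq. (S2) vanishes. This gives

$$\kappa\|\hat e_j\|\le|h_j|g\|\hat C\hat A\|+O(N^{-\infty}).$$

Next, $\|\hat C\hat A\|\le\|\hat C\hat a_1\|+\|\hat C\hat a_2\|+\|\hat C\|$. Using Eq. (S8) and $\|\hat a_j\|\le|h_j|\|\hat R\|+\|\hat e_j\|$, we find $\|\hat e_j\|\le M\epsilon g\|\hat R\|$ for small $\epsilon$. Therefore

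$$\|\hat a_2\|\ge(|h_2|-M\epsilon g)\|\hat R\|,\qquad\|\hat a_1\|\le(|h_1|+M\epsilon g)\|\hat R\|.$$

Because $\Delta\delta>0$, the ratio $|h_2|/|h_1|$ is a constant larger than 1. For small $\epsilon$, it follows that $\|\hat a_2\|^2-\|\hat a_1\|^2\ge cN^{1-p}$. But Eq. (S7) with $X=\hat Q$ says that this difference is $O(N^{-\infty})$. This contradiction shows that the molecular state has weight $O(N^{-\infty})$ for every $\chi>0$.

**Atomic state.** Here $g^2\hat C=\lambda^2+O(\epsilon)$ on the range of $\Pi$. The vector $\hat\xi=(\hat a_1^\dagger,\hat a_2,g\hat R)^T$ obeys $\mathcal L^\dagger\hat\xi=L\hat\xi$ up to the term $-i(g^2\hat C-\lambda^2)\hat A$ in its third component, where

$$L=\begin{pmatrix}-\kappa+i\Delta&0&i\\0&-\kappa-i\Delta&-i\\-i\lambda^2&-i\lambda^2&-i\delta\end{pmatrix}.$$

The eigenvalues $\sigma$ of $L$ solve

$$(\sigma+i\delta)(\sigma^2+2\kappa\sigma+D^2)=i\chi D^2.$$

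Setting $\sigma=i\omega$ with real $\omega$ forces $\omega=0$ and $\chi=\delta$. For $\chi\ne\delta$, we can therefore solve Lyapunov equations on the stable and unstable subspaces to obtain a Hermitian matrix $F$ with $L^\dagger F+FL\ge\mathbb 1$.

Apply Eqs. (S2) and (S7) to $\frac12\sum_{ik}F_{ik}\{\hat\xi_i^\dagger,\hat\xi_k\}$ and bound the extra term by the Cauchy-Schwarz inequality:

$$(1-M\epsilon)\,\tfrac12\sum_i\langle\{\hat\xi_i^\dagger,\hat\xi_i\}\rangle_\Pi+\kappa(F_{11}+F_{22})\le O(N^{-\infty}).\tag{S9}$$

For $\chi<\delta$, this region carries all but $O(N^{-\infty})$ of the weight, and $g^2\hat R^\dagger\hat R\ge c\hat n$ on it. Equation (S9) then bounds $N_s$ and $\langle\hat n\rangle$. For $\chi=\delta$, concentration on $\mathcal E_0$ gives $o(N)$. This proves (i).

For $\chi>\delta$, the quadratic part of $U$ is nonincreasing under the linearized flow. It equals $(\delta-\chi)|R|^2<0$ at $V=0$, $A=-2\lambda\Delta R/D^2$, so that solution cannot decay. Hence $L$ has a left eigenvector $\ell$ whose eigenvalue has positive real part. Its field components $(\ell_1,\ell_2)$ are not both zero, since $(0,0,1)$ is not a left eigenvector.

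Adding a large multiple of $\ell^\dagger\ell$ to $F$ preserves $L^\dagger F+FL\ge\mathbb 1$ and makes $F_{11}+F_{22}>0$. For small $\epsilon$, this contradicts Eq. (S9). All but $O(N^{-\infty})$ of the weight is thus near $\mathcal E_*$, which proves (ii).

**Perturbations.** The perturbations of size $\eta$ listed in the main text conserve $N$ and $\hat Q$, and they leave the form of the moment bounds unchanged. In this section they add terms of relative size $O(\eta)$ to the equations for $\hat e_j$ and $\hat\xi$. The flux balance becomes $\kappa_1\|\hat a_1\|^2-\kappa_2\|\hat a_2\|^2=O(N^{-\infty})$. All the estimates persist with $\epsilon$ replaced by $\epsilon+\eta$.

Now fix an arbitrarily small neighborhood of $\mathcal E$. Section II uses only finitely many strict inequalities (S6), each on a compact set, and they survive a small change of $\mathcal X$. For sufficiently small $\eta$, independent of $N$, the state therefore concentrates in the chosen neighborhood of the same component.

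## IV. Fluctuations and the entanglement witness

Let $r=2\lambda\Delta R/D^2$. Below threshold, put $v=V/D$, $\zeta=A+r$ and $Y=\dot r$. Above threshold, multiply these three variables by $\bar R/\sqrt{w(x_*)}$ to remove the broken phase. Also put $s=r_*(\delta-\chi C)$, where $r_*$ is the value of $|r|$ on $\mathcal E_*$.

To first order in the distance from the occupied component, Eq. (S4) gives

$$\dot v=-2\kappa v-D\zeta,\qquad\dot\zeta=Dv+Y,$$

$$\begin{cases}Y=-i\chi\zeta-i(\delta-\chi)r,\quad\dot r=Y,&\chi<\delta,\\[2pt] Y=-i\delta\zeta-is,\quad\dot s=\nu^2\,{\rm Im}\,\zeta,&\chi>\delta.\end{cases}\tag{S10}$$

Neither system has an imaginary eigenvalue. The first is $L$ in other coordinates. In the second, $|v|^2+|\zeta|^2+s^2/\nu^2$ has derivative $-4\kappa|v|^2$, and $v\equiv0$ forces $\zeta=s=0$. The second system is therefore exponentially stable.

**Convergence of second moments.** Let $\xi$ collect the variables $(v,\zeta,r)$ or $(v,\zeta,s)$. Locally, the distance to the occupied component is at most $M(|\xi|+|\mathcal N-1|)$. Choose a quadratic form in $\xi$ whose derivative under Eq. (S10) is at least $|\xi|^2$, cut it off, and insert it in Eq. (S3). This shows that the mean squared distance is $O(1/N)$. By localization, polynomials that vanish to third order on the component have average $o(1/N)$.

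The same holds for Weyl-ordered averages, which equal the Husimi averages of $[1-(2N)^{-1}\sum_k\partial_{z_k}\partial_{\bar z_k}+O(N^{-2})]F$. In Weyl ordering, the generator acting on polynomials is

$$\mathcal X+N^{-1}\mathcal G+O(N^{-2}),\qquad\mathcal G=\kappa\sum_j\partial_{\alpha_j}\partial_{\bar\alpha_j}.$$

For $F$ quadratic in $\xi$, write $[F]$ for the limit of $N$ times its Weyl average along any subsequence on which all these limits exist. Stationarity gives

$$[\dot F]=-\mathcal GF,$$

with $\dot F$ computed from Eq. (S10) and $\mathcal GF$ evaluated on the occupied component. The required values are

$$\mathcal G|v|^2=\mathcal G|\zeta|^2=2\kappa,\quad\mathcal G({\rm Im}\,\zeta)^2=\kappa,\quad\mathcal G(\bar v\zeta)=-2\kappa^2/D.$$

Quadratic terms containing $r$ or $s$ give zero.

**The sum rule.** Set $J=2\delta\chi_0+\nu^2$. We apply the stationarity rule in five steps.

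1. The choice $F=|r|^2$ below threshold, or $F=s^2$ above it, gives $[{\rm Re}\,\bar\zeta Y]=0$.
2. The choices $F=|\zeta|^2$ and $F=|v|^2$ then give $[{\rm Re}\,\bar v\zeta]=-\kappa/D$ and $[|v|^2]=1$.
3. Take $F=(\delta/\chi)|Y|^2$ below threshold and $F=|Y|^2+\nu^2({\rm Im}\,\zeta)^2$ above it. In both cases $\dot F=-2D\,{\rm Re}\,\bar v\dot Y$ and $\mathcal GF=\kappa J$. Hence $[{\rm Re}\,\bar v\dot Y]=\kappa J/2D$.
4. The choice $F={\rm Re}\,\bar vY$ has $\mathcal GF=0$ and gives $[{\rm Re}\,\bar vY]=J/4D$.
5. The choice $F={\rm Re}\,\bar v\zeta$ gives $[|\zeta|^2]=1+J/4D^2$.

The scaled symbols of $\hat d_1$ and $\hat d_2$ satisfy $d_2+\bar d_1=A+r$ and $-i\Delta(d_2-\bar d_1)=V+\kappa(A+r)$. Therefore

$$[\,|d_1|^2+|d_2|^2]=\frac12[|\zeta|^2]+\frac{[|Dv+\kappa\zeta|^2]}{2\Delta^2}=1+\frac J{8\Delta^2},$$

independently of the subsequence. Since $\sum_j[\hat d_j,\hat d_j^\dagger]=2$, passing to normal order subtracts 1. Finally, concentration gives $|h|^2\langle\hat C\rangle\to\chi_0/2\Delta$. This proves Eq. (9).

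## V. Linewidth of the Goldstone mode

Near $\mathcal E_*$, the flow converges exponentially to stationary values of $A$. Hence $\Theta=\lim_{t\to\infty}\arg A(t)$ is a smooth conserved angle, the asymptotic phase [16]. Let $E=e^{i\Theta}$, multiplied by a phase-invariant cutoff equal to 1 near $\mathcal E_*$, and let $\hat E=E^{\rm AW}$. The symmetries generated by $\hat Q$ and by the atom number act transitively on $\mathcal E_*$. Thus $\mathcal BE=-\gamma E$ there, with a constant $\gamma$.

Now use the norm $\|X\|^2=\langle X^\dagger X\rangle$ of the full steady state. The Schwarz inequality for unital completely positive maps gives $\|F^{\rm AW}\|^2\le\int|F|^2d\mu_N$. It also shows that $e^{t\mathcal L^\dagger}$ is a contraction. Equation (S3) and localization then yield

$$\|(\mathcal L^\dagger+\gamma/N)\hat E\|=o(1/N),\qquad\|e^{t\mathcal L^\dagger}\hat E-e^{-\gamma t/N}\hat E\|=o(1)\quad\text{for }t=O(N).$$

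The conjugate statements hold for $\hat E^\dagger$. Up to constant phases and $o(1)$ in norm, $\hat a_2/\sqrt{N_s}$ equals $\hat E$ and $\hat a_1/\sqrt{N_s}$ equals $\hat E^\dagger$. Equation (6) follows with $\Gamma={\rm Re}\,\gamma/N$.

To find ${\rm Re}\,\gamma$, apply Eq. (S2) to $\hat E^\dagger\hat E$. We use $[\hat a_j,F^{\rm AW}]=N^{-1/2}(\partial_{\bar\alpha_j}F)^{\rm AW}$ and the product rule $F^{\rm AW}G^{\rm AW}=(FG)^{\rm AW}+O(1/N)$, valid in operator norm for smooth compactly supported symbols [17]. Stationarity gives

$${\rm Re}\,\gamma=\kappa\sum_j|\partial_{\bar\alpha_j}\Theta|^2\quad\text{on }\mathcal E_* .$$

By Eq. (S4), the combination

$$\arg A+\frac{{\rm Im}(V/A)}{2\kappa}-\frac{\Delta x}{2\kappa|A_*|^2}$$

is conserved to first order, where $|A_*|$ is the value of $|A|$ on $\mathcal E_*$. It therefore has the same field derivatives as $\Theta$ there. Since $2\kappa A+V=(\kappa-i\Delta)\alpha_2+(\kappa+i\Delta)\bar\alpha_1$, each derivative has modulus $D/(4\kappa|A_*|)$. So ${\rm Re}\,\gamma=D^2/(8\kappa|A_*|^2)$. Substituting $N|A_*|^2\simeq4\Delta^2N_s/D^2$ proves (iii).

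## VI. Resonant bounds at arbitrary coupling

Let $\Delta=\delta=0$, and write $\hat A=q_1+iq_2$. The quadratures $q_1,q_2$ commute, as in a quantum-mechanics-free subsystem [18]. Their conjugate momenta $P_1,P_2$ can be chosen so that $q^2+P^2=2(\hat n_1+\hat n_2+1)$. The Hamiltonian becomes

$$\hat H=q\cdot f,\qquad f_1=g(\hat R+\hat R^\dagger),\quad f_2=ig(\hat R^\dagger-\hat R).$$

On Weyl symbols, photon loss acts as $-\kappa(q\cdot\nabla_q+P\cdot\nabla_P)+\frac\kappa2(\nabla_q^2+\nabla_P^2)$.

Matrix-valued functions of $q$ therefore evolve among themselves, under an Ornstein-Uhlenbeck generator plus a commutator. Start from the cavity vacuum and maximally mixed matter. The joint marginal of $q$ and the matter then stays equal to the vacuum Gaussian times the normalized trace. Any limit point of the time averages is a steady state with this marginal.

In that state $\langle q^2\rangle=1$ and $\langle(q^2)^2\rangle=2$, and the normalized trace of $f_if_k$ is $2g^2\tau\delta_{ik}$. Hence

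$$\langle\hat H^2\rangle=2g^2\tau,\qquad\langle(f-3q\hat H)^2\rangle=(2-6+18)\,2g^2\tau=28g^2\tau .$$

Let $G$ be the operator with Weyl symbol $(q\cdot P)(q\cdot f)$. Then $i[\hat H,G]=-\hat H^2$, while loss contributes $-3\kappa G+\kappa P\cdot f$. Stationarity gives

$$\langle\hat H^2\rangle=\kappa\,{\rm Re}\langle P\cdot(f-3q\hat H)\rangle .$$

The Cauchy-Schwarz inequality yields $\langle P^2\rangle\ge g^2\tau/7\kappa^2$. Since $N_s=(\langle P^2\rangle-1)/4$, this is the lower bound in Eq. (8).

The upper bound follows from stationarity of $\hat n_2$, which gives $\kappa N_s\le g|\langle\hat a_2^\dagger\hat R\rangle|\le g\sqrt{N_s\tau}$. The large-$N$ form of $\tau$ is the Riemann sum $\tau\simeq pN^{p+1}\int_0^{1/p}w(x)\,dx$.
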